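\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\La}{\Lambda}
\newcommand{\Th}{\Theta}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Pic}{\operatorname{Pic}}

\begin{document}

\title[]{Existence and non-existence of discrete Painlev\'e transcendent solutions to the discrete KdV equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nakazono solved multiplicative discrete KdV equations by $q$-Painlev\'e transcendents of the surface types $A_J^{(1)}$ $(J=3,4,5,6)$, with each lattice shift acting as a translation in an affine Weyl group. We determine when such solutions exist, for all of Sakai's surface types and arbitrary coefficients in the discrete KdV equation. For generic parameters, two independent translations $\al,\be$ give a solution if and only if $|\al+\be|^2\le2$ and $|\al-\be|^2\le2$. There are twelve cases, and one construction yields a solution in each. None has symmetry $E_6^{(1)}$, $E_7^{(1)}$ or $E_8^{(1)}$.
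\end{abstract}

\maketitle

\section{Introduction}
Hirota's discrete KdV (dKdV) equation \cite{Hirota} is a lattice version of the Korteweg--de Vries equation. Its non-autonomous form (see \cite{KO}) is
\begin{equation}\label{dkdv}
 u_{l+1,m+1}-u_{l,m}=\frac{c_{l,m+1}}{u_{l,m+1}}-\frac{c_{l+1,m}}{u_{l+1,m}},
 \qquad c_{l,m}=q_m-p_l ,
\end{equation}
where $(l,m)\in\bbZ^2$ and the sequences $p_l$, $q_m$ are arbitrary.

For two multiplicative choices of $p_l$ and $q_m$, Nakazono \cite{N1} found solutions governed by a $q$-Painlev\'e equation along each lattice direction. The surface types that occur are $A_3^{(1)},\dots,A_6^{(1)}$. In \cite{N2} he found solutions of types $A_5^{(1)}$ and $A_6^{(1)}$ to
\begin{equation}\label{epdkdv}
 \epsilon\,u_{l+1,m+1}-u_{l,m}=\frac{\epsilon}{u_{l,m+1}}-\frac{1}{u_{l+1,m}},
\end{equation}
which becomes \eqref{dkdv} with $p_l=0$, $q_m=\epsilon^{2m}$ when $u_{l,m}$ is multiplied by $\epsilon^m$. In \cite{N3} he solved the autonomous dKdV equation, and a non-autonomous one, by means of P$_{\rm III}$.

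The concluding section of \cite{N2} leaves two problems open:
\begin{itemize}
\item to find a general method for constructing such solutions;
\item to decide whether \eqref{epdkdv} has solutions of the types $A_4^{(1)},\dots,A_0^{(1)}$.
\end{itemize}
We settle both for the dKdV equation in the setting of the examples above, namely generic parameters and lattice shifts that act as translations.

\subsection{Discrete Painlev\'e equations}
Sakai \cite{Sakai} attached the discrete Painlev\'e equations to 22 types of rational surfaces; see also \cite{KNY}. Fix a type. Let $K$ be the field of rational functions of its parameters, with the step size counted as a free parameter. As in \cite{N1}, roots of the multiplicative parameters may be adjoined to $K$, and so may roots of the continuous time $t$. Let $X$ be the generic surface of this type, defined over $K$. The field $K(X)$ is generated over $K$ by the two dependent variables.

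The extended affine Weyl group acts on $K(X)$. Its translations $T_\mu$ are indexed by the weight lattice $\La$, and each $T_\mu\ne1$ defines a discrete Painlev\'e equation. We normalise the inner product on $\La$ so that roots have $|\mu|^2=2$. Fifteen surface types have $r=\operatorname{rank}\La\ge2$, and only these concern us.

\begin{definition}\label{def}
Let $\al,\be\in\La$ be linearly independent. A \emph{dP solution in the directions} $(\al,\be)$ is a family
\[
 u_{l,m}=\lambda_{l,m}\,T_\al^{\,l}T_\be^{\,m}(u),\qquad u\in K(X)\setminus K,\quad \lambda_{l,m}\in K^*,
\]
that satisfies \eqref{dkdv} for some $p_l,q_m\in K$ with $p_l\ne q_m$ for all $l,m$.
\end{definition}

The degree of $u$ is not bounded, and no form is prescribed for $\lambda_{l,m}$, $p_l$ or $q_m$.

\subsection{Main results}

\begin{theorem}\label{thm:main}
A dP solution in the directions $(\al,\be)$ exists if and only if
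\begin{equation}\label{crit}
 |\al+\be|^2\le2\quad\text{and}\quad|\al-\be|^2\le2 .
\end{equation}
\end{theorem}

Necessity is proved in \S\ref{sec:nec} and sufficiency in \S\ref{sec:suf}. Solving \eqref{crit} in each lattice (Appendix \ref{app}) gives the following.

\begin{corollary}\label{cor}
There is no dP solution of any of the surface types
\[
 A_0^{(1)},\ A_0^{(1)*},\ A_0^{(1)**},\ A_1^{(1)},\ A_1^{(1)*},\ A_2^{(1)},\ A_2^{(1)*}.
\]
For the other eight types, a dP solution exists exactly in the twelve cases of Table \ref{tab}, up to exchanging $\al$ and $\be$.
\end{corollary}

\begin{table}[h]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{ccl}
\hline
Surface&$\La$&$\big(|\al|^2,|\be|^2,|(\al,\be)|\big)$\\
\hline
$A_3^{(1)}$&$D_5^*$&$(1,1,0)$ \cite{N1}\\
$A_4^{(1)}$&$A_4^*$&$(\frac45,\frac45,\frac15)$ \cite{N1}\\
$A_5^{(1)}$&$A_2^*\oplus A_1^*$&$(\frac23,\frac23,\frac13)$ \cite{N1},\quad $(\frac12,\frac23,0)$ \cite{N2}\\
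$A_6^{(1)}$&$\frac17\left(\begin{smallmatrix}2&1\\1&4\end{smallmatrix}\right)$&$(\frac47,\frac47,\frac37)$ \cite{N1},\quad $(\frac27,\frac47,\frac17)$ \cite{N2}\\
$D_4^{(1)}$&$D_4^*$&$(1,1,0)$\\
$D_5^{(1)}$&$A_3^*$&$(\frac34,\frac34,\frac14)$,\quad $(1,1,0)$\\
$D_6^{(1)}$&$A_1^*\oplus A_1^*$&$(\frac12,\frac12,0)$ \cite{N3},\quad $(1,1,0)$\\
$E_6^{(1)}$&$A_2^*$&$(\frac23,\frac23,\frac13)$\\
\hline
\end{tabular}
\medskip
\caption{The twelve cases. Citations mark known dP solutions.}\label{tab}
\end{table}

The next theorem answers the question about \eqref{epdkdv}. It is proved in \S\ref{sec:const}.

\begin{theorem}\label{thm:const}
Let the surface be of multiplicative or elliptic type. A dP solution with $p_l$ or $q_m$ constant can occur only in the cases $(\frac12,\frac23,0)$ and $(\frac27,\frac47,\frac17)$ of Table \ref{tab}, which are the two found in \cite{N2}. In particular, Equation \eqref{epdkdv} has no dP solution of type $A_4^{(1)}$, $A_3^{(1)}$, $A_2^{(1)}$, $A_1^{(1)}$, $A_0^{(1)*}$ or $A_0^{(1)}$.
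\end{theorem}

For the type $D_4^{(1)}$ the construction gives a simple formula, proved in \S\ref{sec:p6}. Let $y(t)$ be the general solution of P$_{\rm VI}$ with the usual four parameters equal to $\theta_\infty^2/2$, $-\theta_0^2/2$, $\theta_1^2/2$, $(1-\theta_t^2)/2$. Let $y_{l,m}$ be its image under the translation
$(\theta_0,\theta_\infty)\mapsto(\theta_0+l+m,\ \theta_\infty-l+m)$
that fixes $\theta_1$ and $\theta_t$.

\begin{theorem}[$D_4^{(1)}$-type]\label{thm:p6}
Equation \eqref{dkdv} with
$p_l=\big(l+\frac{\theta_0-\theta_\infty}2\big)^2$ and $q_m=\big(m+\frac{\theta_0+\theta_\infty}2\big)^2$
is solved by
\[
 u_{l,m}=(\theta_\infty-l+m)\,t^{-1/2}\,y_{l,m}.
\]
\end{theorem}

\begin{remark}
The case of type $E_6^{(1)}$ and the first case of type $D_5^{(1)}$ are closely related to the periodic dressing chains for P$_{\rm IV}$ and P$_{\rm V}$ \cite{VS,Adler}. Equations with large symmetry groups are known to arise from periodic reductions of KdV type lattices \cite{OVQ,OR}. This is consistent with Corollary \ref{cor}, since such a reduction does not require the two unit shifts to be independent translations.
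\end{remark}

\subsection{Plan of the paper}
In \S\ref{sec:pre} we recall the geometry that we need. In \S\ref{sec:nec} we prove the necessity of \eqref{crit} by passing to the autonomous limit and restricting to a fibre on which $\al=\be$. In \S\ref{sec:suf} we construct the solutions from exceptional curves, and in \S\ref{sec:const} we treat a constant coefficient. Concluding remarks are in \S\ref{sec:concl}. Appendix \ref{app} derives Table \ref{tab}.

\section{Preliminaries}\label{sec:pre}
Let $D=\sum m_iD_i$ be the anticanonical divisor of $X$, and put $U=X\setminus D$. The translations preserve $D$ and intersection numbers. They act on divisors so that $\dv(Tf)=T\dv f$. We use the following facts from \cite{Sakai}, from \cite{Tsuda,CDT} on the autonomous limit, and from \cite{Shioda,OS} on Mordell--Weil lattices.

\begin{enumerate}
\item[(G1)] The parameters being generic, every irreducible curve $C\not\subset D$ has $C\cdot D>0$. Consequently every regular function on $U$ lies in $K$.

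\item[(G2)] Setting the step size to $0$ (to $1$ in the multiplicative case) specialises $X$ to a rational elliptic surface $X_0$ with $\Pic X_0=\Pic X$. The divisor $D$ becomes a fibre, and all other fibres are irreducible. The lattice $\La$ is the Mordell--Weil lattice of $X_0$, and $T_\mu$ specialises to translation by a section $P_\mu$. We put $O=P_0$. The sections are the limits of the exceptional curves of $X$, which we denote by the same letters, so that $P_\mu=T_\mu O$. A nonzero $f\in K(X)$, scaled by a suitable element of $K^*$, specialises to a nonzero function $\bar f$ whose divisor is the limit of $\dv f$. We regard $X_0$ over an algebraically closed field.

\item[(G3)] Shioda's height formula is
\[
 |\mu|^2=2+2P_\mu\cdot O-\operatorname{contr}(\mu).
\]
The last term depends only on the component of $D$ met by $P_\mu$, and for our fifteen types it lies in $[0,2)$. It vanishes exactly on the finite-index sublattice $Q\subset\La$ of those $\mu$ for which $T_\mu$ preserves every $D_i$. Hence, for $\mu\neq0$, the curves $P_\mu$ and $O$ are disjoint if and only if $|\mu|^2\le2$. Also, $|\mu|^2=2$ implies $\mu\in Q$.

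\item[(G4)] We have $\Pic U\cong\bbZ\oplus\La$ by $x\mapsto(x\cdot D,\sigma(x))$, where $\sigma(P_\mu)=\mu$ and $\sigma(T_\mu x)=\sigma(x)+(x\cdot D)\mu$.
\end{enumerate}

For $\ga\in Q$ and $x\cdot D=0$ we have the Kac translation formula
\begin{equation}\label{kac}
 (T_\ga-1)x\sim(\sigma(x),\ga)\,D .
\end{equation}
Indeed, the left side is trivial in $\Pic U$ and orthogonal to all $D_i$, so it is a multiple of $D$. It suffices to find the multiple for $x=P_\mu-O$, which is done by intersecting with $O$ and using (G3).

From now on $T_1=T_\al$ and $T_2=T_\be$. By (G4), the group $\langle T_1,T_2\rangle\cong\bbZ^2$ acts freely on the irreducible curves $C$ with $C\cdot D>0$, both on $X$ and on $X_0$. Since the group ring of $\bbZ^n$ is a domain, we also have:
\begin{enumerate}
\item[(F)] If $\bbZ^n$ acts freely on a set, then no nonzero element of its group ring annihilates a nonzero finite formal sum of elements of that set.
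\end{enumerate}

Finally, Equation \eqref{dkdv} has the two symmetries
\begin{equation}\label{sym}
 (u_{l,m},p_l,q_m)\mapsto(u_{m,l},\,q_l,\,p_m),\qquad
 (u_{l,m},p_l,q_m)\mapsto(c_{l,-m}/u_{l,-m},\,p_l,\,q_{-m}).
\end{equation}
They turn a dP solution in the directions $(\al,\be)$ into one in the directions $(\be,\al)$ and $(\al,-\be)$, respectively.

\section{Proof of Theorem \ref{thm:main}: necessity}\label{sec:nec}

\subsection{The divisor of a dP solution}
We first show that the zeros and poles of a dP solution come from a $\tau$-function. The next lemma is a non-autonomous form of the Laurent property; compare \cite{MKNO,KMT}.

\begin{lemma}\label{lem:rect}
Let $R$ be a valuation ring containing all $p_l$ and $q_m$. Let $u_{l,m}\neq0$ solve \eqref{dkdv} in its fraction field. If $u_{i,0}$ and $u_{0,j}$ are units of $R$ for all $i,j\ge0$, then
$\prod_{0\le i<l,\ 0\le j<m}u_{i,j}\in R$ for all $l,m\ge0$.
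\end{lemma}

\begin{proof}
We use the standard Lax pair (cf.\ \cite{NC}). Put $v_{l,m}=u_{l+1,m}-c_{l,m}/u_{l,m}$ and
\[
 L_{l,m}=\begin{pmatrix}0&1\\x-p_l&v_{l,m}\end{pmatrix},\qquad
 M_{l,m}=\begin{pmatrix}-u_{l,m}&1\\x-p_l&-c_{l,m}/u_{l,m}\end{pmatrix}.
\]
Equation \eqref{dkdv} gives $L_{l,m+1}M_{l,m}=M_{l+1,m}L_{l,m}$. So there are vectors $\psi_{l,m}$ $(l,m\ge0)$, polynomial in $x$, with $\psi_{0,0}=e_1$ and $\psi_{1,0}=e_2$, such that $L_{l,m}$ and $M_{l,m}$ shift the pair $(\psi_{l,m},\psi_{l+1,m})$ in $l$ and in $m$. They satisfy
\begin{align}
 \psi_{l+1,m}-\psi_{l,m+1}&=u_{l,m}\psi_{l,m},\label{lax1}\\
 \psi_{l+2,m}&=(x-p_l)\psi_{l,m}+v_{l,m}\psi_{l+1,m},\notag\\
 \psi_{l,m+2}&=(x-q_m)\psi_{l,m}-(u_{l,m+1}+c_{l,m}/u_{l,m})\psi_{l,m+1}.\notag
\end{align}
Give $x^je_1$ the degree $2j$ and $x^je_2$ the degree $2j+1$. Then $A_i=\psi_{i,0}$ and $B_i=\psi_{0,i}$ are monic of degree $i$, with coefficients in $R$. Let
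\[
 d_{l,m}=\det(A_l,\dots,A_{l+m-1},B_m,\dots,B_{l+m-1})\in R
\]
be the determinant of the coefficients in degrees below $l+m$. Note that $d_{0,m}=1$.

Let $m\ge1$. Iterating \eqref{lax1} in its two possible ways gives
\[
 \psi_{l,m}=\sum_{i=l}^{l+m}a_iA_i=\sum_{j=m}^{l+m}b_jB_j,\qquad
 a_{l+m}=1,\quad a_l=(-1)^m\prod_{j=0}^{m-1}u_{l,j}.
\]
Use this relation to eliminate $A_{l+m}$ from $d_{l+1,m}$. We obtain
\[
 d_{l+1,m}=\pm a_l\det(A_l,\dots,A_{l+m-1},B_m,\dots,B_{l+m})=\pm a_l\,d_{l,m},
\]
because $B_{l+m}$ is the only column of top degree. Hence the product in the lemma equals $\pm d_{l,m}$.
\end{proof}

\begin{lemma}\label{lem:tau}
For every dP solution there is an effective divisor $\Th$ on $X$, with no component in $D$ and with $k=\Th\cdot D>0$, such that
\begin{equation}\label{divu}
 \dv u=(T_1-1)(T_2-1)\Th\quad\text{on }U.
\end{equation}
\end{lemma}

\begin{proof}
Let $C\not\subset D$ be an irreducible curve, and let $n_{l,m}$ be the order of $u_{l,m}$ along $C$. This is the order of $u$ along $T_1^{-l}T_2^{-m}C$. These curves are distinct, so $n$ has finite support.

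Apply Lemma \ref{lem:rect} to the local ring of $C$, with the origin moved below and to the left of the support of $n$. This gives
\[
 t_{l,m}:=\sum_{i<l,\ j<m}n_{i,j}\ge0 .
\]
By the second symmetry in \eqref{sym}, we also have $\sum_{i<l,\ j\ge m}n_{i,j}\le0$. Letting $m\to+\infty$ in the first inequality and $m\to-\infty$ in the second gives $\sum_{i<l,\ j\in\bbZ}n_{i,j}=0$. By the first symmetry, $\sum_{i\in\bbZ,\ j<m}n_{i,j}=0$ as well. So $t$ has finite support, and
\[
 n_{l,m}=t_{l+1,m+1}-t_{l+1,m}-t_{l,m+1}+t_{l,m}.
\]

Put $\Th=\sum_Ct_{0,0}(C)\,C$. The sum is finite, since only finitely many orbits of curves meet the support of $\dv u$. The coefficient of $C$ in $T_1^lT_2^m\Th$ is $t_{l,m}(C)$, which proves \eqref{divu}. As $u\notin K$, (G1) gives $\Th\ne0$ and $k>0$.
\end{proof}

\subsection{A special fibre}
We say that $\mu\in\La$ \emph{vanishes} on a fibre of $X_0$ if $P_\mu$ meets $O$ there.

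\begin{lemma}\label{lem:fibre}
Let $\al,\ga\in\La$ be linearly independent, with $|\ga|^2>2$. Then $X_0$ has a smooth fibre $G\ne D$ on which $\ga$ vanishes and $\al$ has infinite order.
\end{lemma}

\begin{proof}
By (G3), $\ga$ vanishes on some fibre. If this fibre were $D$, then $\ga$ would lie in $Q$ and have trivial period, which is false for generic parameters.

For a fibre $G\neq D$, let $\chi_G$ be the restriction homomorphism from $\La$ to the group of smooth points of $G$. With $G$ as anticanonical divisor, $X_0$ is again one of Sakai's surfaces, and $\chi_G$ gives its periods. Thus $G$ and $\chi_G$ determine $X_0$ up to countably many choices \cite{Sakai}. We call this property \emph{rigidity}.

\smallskip
\emph{Step 1: types other than $A_0^{(1)**}$, $A_1^{(1)*}$, $A_2^{(1)*}$.}
Here $X_0$ depends on $r$ moduli:
\begin{itemize}
\item in the multiplicative case, the $r$ periods;
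\item in the additive case, the $r$ periods and $t$, modulo scaling;
\item in the elliptic case, the $r$ periods and the modulus of $D$, less one for the choice of $D$ among the smooth fibres.
\end{itemize}
The pairs $(G,\chi_G)$ depend on $r+1$ moduli if $G$ is smooth, and on at most $r$ if $G$ is singular. Consider those with $\chi_G(\ga)=0$ for which either $G$ is singular or $\chi_G(\al)$ is torsion. They form countably many families of dimension at most $r-1$. By rigidity, none of them occurs on the generic surface $X_0$.

\smallskip
\emph{Step 2: the three remaining types.}
Now $Q$ is the root lattice $E_r$ with $r=8,7,6$. We have $X_0=X_a$ for a very general $a\in\mathfrak h=\operatorname{Hom}(Q,\bbC)$, and $X_a$ has only $r-1$ moduli because $a$ can be scaled. The group $W=W(E_r)$ acts by isomorphisms $X_a\cong X_{wa}$, compatibly with its action on $\La$.

Suppose that $\ga$ vanishes on a singular fibre $G\ne D$. The singular fibres other than $D$ form a $W$-equivariant cover of an open subset of $\mathfrak h$, of degree at most $10$. The commutator subgroup $W'$ of $W$ has no proper subgroup of index less than $27$ \cite{Atlas}, so it preserves each component of this cover. Hence all of $W'\ga$ vanishes on $G$. This orbit spans $\La\otimes\mathbb Q$, so $\chi_G$ is torsion. This contradicts rigidity.

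If the lemma fails, there is therefore an $M\geq1$ with the following property: for $a$ in a dense open set, $M\al$ vanishes on every fibre on which $\ga$ vanishes.

Since $|\ga|^2>2$, the weight $\ga$ is not minuscule, so some root $\rho$ has $|(\ga,\rho)|\ge2$. We may assume that $\rho$ is not proportional to $\ga$; otherwise replace $\rho$ by an adjacent root. Let $b$ be a very general point of the hyperplane $\rho=0$ in $\mathfrak h$. Apart from $D$, the surface $X_b$ has one reducible fibre $G_0=C_0+C_1$. Here $C_0$ meets $O$, and $C_1$ has the class $\pm\rho$. Replacing $\ga$ by $-\ga$ if necessary, we have $P_\ga\cdot C_1\ge2$, and hence $P_\ga\cdot C_0<0$.

Let $a$ tend to $b$ along a general line. The limit of $P_\ga$ is an effective divisor containing $C_0$. It does not contain $O$, for otherwise $P_\ga-O$ would be equivalent to a sum of fibre components and $\ga$ would be proportional to $\rho$. So some point of $P_\ga\cap O$ tends to $C_0\cap O$. In other words, $G_0$ is a limit of fibres on which $\ga$ and $M\al$ vanish.

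Choose $\mu\ne0$ in $(\bbZ M\al+\bbZ\ga)\cap Q\cap\rho^\perp$. The line bundle $\mathcal O(P_\mu-O)$ is trivial on those fibres, so by semicontinuity it has a nonzero section on $G_0$. It has degree $0$ on both $C_0$ and $C_1$, so it is trivial on $G_0$.

The root system $\rho^\perp$ is $E_7$, $D_6$ or $A_5$, hence irreducible of rank $r-1$. Its Weyl group preserves the hyperplane $\rho=0$ and the fibre $G_0$. It follows that all periods of $(X_b,G_0)$ are torsion. By rigidity, applied to $G_0$, there are only countably many such surfaces. But $X_b$ has $r-2>0$ moduli, a contradiction.
\end{proof}

\subsection{Proof of necessity}
Suppose that a dP solution exists and that \eqref{crit} fails. By \eqref{sym} we may assume $|\al-\be|^2>2$.

Let $H$ be the part of the limit of $\Th$ on $X_0$ that is not contained in fibres. It is effective, of degree $k>0$ on each fibre. The translations fix every fibre, so \eqref{divu} gives
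\begin{equation}\label{divubar}
 \dv\bar u=(T_1-1)(T_2-1)H\quad\text{on }X_0\setminus D .
\end{equation}
In particular, $\bar u$ has no zero or pole along a fibre other than $D$.

Equation \eqref{dkdv} at $(0,0)$ is a linear relation over $K$ among $u$, $T_1T_2u$, $1/T_1u$ and $1/T_2u$. Scale it so that its coefficients have finite limits, not all zero. We obtain a nontrivial relation with constant coefficients
\begin{equation}\label{rel}
 a_0\,\bar u+a_1\,T_1T_2\bar u+\frac{b_1}{T_1\bar u}+\frac{b_2}{T_2\bar u}=0 .
\end{equation}

Take the fibre $G$ of Lemma \ref{lem:fibre} for $\ga=\al-\be$. On $G$, both $T_1$ and $T_2$ act as the same translation $T$, which has infinite order. Put $g=\bar u|_G$ and $z=g\cdot Tg$. By \eqref{divubar} and (F),
\[
 \dv z=(T+1)(T-1)^2(H|_G)\ne0,
\]
so $z$ is not constant. Restricting \eqref{rel} to $G$ and multiplying by $Tg$ gives
\[
 a_0z+a_1Tz+b_1+b_2=0 .
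\]
If $(a_0,a_1)\ne(0,0)$, then both are nonzero and the polar divisor of $z$ is $T$-invariant. This is impossible, so $a_0=a_1=0$.

Now \eqref{rel} says that $T_1\bar u/T_2\bar u$ is constant on $X_0$. Hence $(T_1-T_2)(T_1-1)(T_2-1)H=0$, contradicting (F). \qed

\section{Proofs of sufficiency and of Theorem \ref{thm:p6}}\label{sec:suf}

\subsection{Construction of the solutions}
We need one lemma on exceptional curves.

\begin{lemma}\label{lem:pole}
Suppose that $f\in K(X)$ has a simple pole along an exceptional curve $E$ and no other pole on $U$. Then $f$ has a pole along every component of $D$.
\end{lemma}

\begin{proof}
The polar divisor $P=E+N$ of $f$ is nef, and $N$ is supported on $D$. Since $P\cdot D=1$, we have $P\cdot D_j=1$ for one component $D_j$ of multiplicity one, and $P\cdot D_i=0$ for the others. If $E$ meets $D_e$, then $N\cdot D_i=\delta_{ij}-\delta_{ie}$ for all $i$. Distinct components of multiplicity one represent distinct elements of the component group of a Kodaira fibre, so $j=e$. Hence $N=nD$ for some $n$, and $0\le P\cdot E=n-1$.
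\end{proof}

Assume \eqref{crit}. Then also $|\al|^2,|\be|^2<2$. Put $\Th_{l,m}=T_1^lT_2^mO$. By (G3), each $\Th_{l,m}$ is disjoint from its eight neighbours in $\bbZ^2$. By (G4), there is a function $y\in K(X)$ such that $y_{l,m}=T_1^lT_2^my$ has the divisor
\[
 \Th_{l,m}+\Th_{l+1,m+1}-\Th_{l+1,m}-\Th_{l,m+1}
\]
on $U$. We shall show that $y_{l,m}$ solves \eqref{dkdv} after rescaling. We omit commas in numerical subscripts.

\smallskip
\emph{Step 1: a linear relation.}
On $U$ we have
\begin{equation}\label{four}
\begin{aligned}
 \dv y_{00}&=\Th_{11}+\Th_{00}-\Th_{10}-\Th_{01},&
 \dv y_{10}^{-1}&=\Th_{11}+\Th_{20}-\Th_{10}-\Th_{21},\\
 \dv y_{11}&=\Th_{11}+\Th_{22}-\Th_{21}-\Th_{12},&
 \dv y_{01}^{-1}&=\Th_{11}+\Th_{02}-\Th_{01}-\Th_{12}.
\end{aligned}
\end{equation}
The curve $\Th_{11}$ meets a single component $D_*$ of $D$, and $\Th_{11}^2=-1$. A principal divisor has degree $0$ on $\Th_{11}$, so each of these four functions has a simple zero along $D_*$. The divisor of the ratio of any two of them is therefore disjoint from $\Th_{11}$, and the ratio is a nonzero constant on $\Th_{11}$.

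Translating this statement, we see that $y_{00}y_{10}$ is a nonzero constant on $\Th_{10}$. The same holds for $y_{00}y_{01}$ on $\Th_{01}$ and for $y_{10}y_{11}$ on $\Th_{21}$. We can thus choose $A,A',\kappa\in K^*$ so that
\[
 \Phi=y_{00}-\frac{A}{y_{10}}-\frac{A'}{y_{01}}+\kappa\,y_{11}
\]
has no pole along $\Th_{10}$, $\Th_{01}$ or $\Th_{21}$. Since $\Phi$ vanishes along $D_*$, Lemma \ref{lem:pole} excludes a pole along $\Th_{12}$. So $\Phi$ is constant by (G1). It vanishes on $\Th_{11}$, hence $\Phi=0$.

\smallskip
\emph{Step 2: normalisation.}
Choose $\lambda_{l,m}\in K^*$ with $\lambda_{l+1,m+1}=-\lambda_{l,m}T_1^lT_2^m(\kappa)$, and put $u_{l,m}=\lambda_{l,m}y_{l,m}$. The translates of $\Phi=0$ take the form
\begin{equation}\label{pre}
 u_{l+1,m+1}-u_{l,m}=\frac{c'_{l,m+1}}{u_{l,m+1}}-\frac{c_{l+1,m}}{u_{l+1,m}}
\end{equation}
with some $c_{l,m},c'_{l,m}\in K^*$.

The curve $\Th_{11}$ is a pole of two terms of \eqref{pre} when $(l,m)$ is $(0,1)$, $(-1,0)$, $(1,0)$ or $(0,-1)$. Comparing these poles gives, in that order,
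\begin{equation}\label{consts}
 u_{01}u_{11}=c_{11},\quad u_{00}u_{01}=-c_{00},\quad u_{10}u_{11}=-c'_{11},\quad u_{00}u_{10}=c'_{00}
 \qquad\text{on }\Th_{11}.
\end{equation}
Hence $c_{11}c'_{00}=c_{00}c'_{11}$. The same argument applies at every site, so $c'_{l,m}/c_{l,m}$ depends only on $n=l-m$.

Multiplying $u_{l,m}$ by a factor $\eta_n$ preserves the form \eqref{pre} and multiplies this ratio by $\eta_{n+1}/\eta_{n-1}$. We may therefore assume $c'=c$. Then \eqref{consts} gives $u_{01}/u_{10}=-1$ on $\Th_{11}$. Multiply \eqref{pre} at $(0,0)$ by $u_{01}$ and restrict to $\Th_{11}$. The result is
\[
 c_{11}+c_{00}=c_{01}+c_{10}.
\]
This too holds at every site, so $c_{l,m}=q_m-p_l$ for some $p_l,q_m\in K$. This completes the proof of Theorem \ref{thm:main}. \qed

\subsection{Proof of Theorem \ref{thm:p6}}\label{sec:p6}
We use standard facts on P$_{\rm VI}$ \cite{Okamoto,KNY}. The translations fix $t$ and commute with ${}'=d/dt$. On $U$, the function $y$ has simple zeros along two exceptional curves, on which $y'=\pm\theta_0/(t-1)$. It has simple poles along two others, on which $(1/y)'=\pm\theta_\infty/(t(t-1))$. The classes of the zero curves differ by the root with variable $\theta_0$, and those of the pole curves by the root with variable $\theta_\infty$.

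Name the zero curves $\Th_{00},\Th_{11}$ so that the translation from the first to the second adds $2$ to $\theta_0$. Name the pole curves $\Th_{10},\Th_{01}$ so that the translation from the first to the second adds $2$ to $\theta_\infty$. Define $T_1$ and $T_2$ by $T_1\Th_{00}=\Th_{10}$ and $T_2\Th_{00}=\Th_{01}$. By (G4), $T_1T_2\Th_{00}=\Th_{11}$. Hence $T_1^lT_2^my$ is the function $y_{l,m}$ of the theorem, and \eqref{four} holds with $\Th_{l,m}=T_1^lT_2^m\Th_{00}$.

Let $s=\pm1$ be the sign for which $y'=s\,\theta_0/(t-1)$ on $\Th_{00}$. The symmetry $y\mapsto t/y$ exchanges $\theta_0$ and $\theta_\infty$, so $(1/y)'=s\,\theta_\infty/(t(t-1))$ on $\Th_{10}$ with the same sign.

Put $\varrho=s\,t^{1/2}(t-1)$, and note that $c_{l,m}=(\theta_0+l+m)(\theta_\infty-l+m)$. The residues with respect to $t$ are as follows:
\begin{itemize}
\item $u_{l,m}$ has residue $\varrho$ on $\Th_{l+1,m}$ and $-\varrho$ on $\Th_{l,m+1}$;
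\item $c_{l,m}/u_{l,m}$ has residue $\varrho$ on $\Th_{l,m}$ and $-\varrho$ on $\Th_{l+1,m+1}$.
\end{itemize}
Both sides of \eqref{dkdv} at $(0,0)$ thus have the residues $-\varrho,\varrho,\varrho,-\varrho$ on $\Th_{10},\Th_{01},\Th_{21},\Th_{12}$. Their difference is regular on $U$ and vanishes on $\Th_{11}$, so it is zero by (G1). Applying $T_1^lT_2^m$ gives \eqref{dkdv} at every site. \qed

\section{Proof of Theorem \ref{thm:const}}\label{sec:const}
By Corollary \ref{cor}, we must exclude the four multiplicative cases with $|\al|=|\be|$. In each of them $|\al|^2+|(\al,\be)|=1$. By \eqref{sym} we may assume that $p_l=p$ is constant and that $(\al,\be)\le0$. Then $\ga=\al-\be$ satisfies $|\ga|^2=2$ and $(\al,\ga)=1$. In particular $\ga\in Q$.

\smallskip
\emph{Step 1: a function vanishing on $D$.}
Put $Y_m=u_{0,m}u_{1,m}-(q_m-p)$. It is not constant, by \eqref{divu} and (F). Equation \eqref{dkdv} reads $Y_{m+1}/Y_m=u_{0,m+1}/u_{1,m}$. By \eqref{divu}, the divisor
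\[
 \Xi=\dv Y_m-T_2^m(T_2-T_1)(T_1-1)\Th
\]
on $U$ is therefore independent of $m$.

The function $T_2^{-m}Y_m$ is an affine function of $u\,T_1u$ with coefficients in $K$. So the components of $T_2^{-m}\Xi$ have bounded degree and lie in finitely many classes. By (G1) and (G4), this forces $\Xi=0$.

We have $T_2-T_1=-T_2(T_\ga-1)$, so \eqref{kac} gives $(T_2-T_1)(T_1-1)\Th\sim-kD$. Hence $Y=Y_0$ satisfies
\[
 \dv Y=(T_2-T_1)(T_1-1)\Th+kD\quad\text{on }X.
\]

\smallskip
\emph{Step 2: the autonomous limit.}
Put $Z=u_{0,0}u_{1,0}$, and let $H$ be as in \S\ref{sec:nec}. Since $T_\ga$ preserves every fibre component,
\begin{align*}
 \dv\bar Y&=(T_2-T_1)(T_1-1)H+kD&&\text{on }X_0,\\
 \dv\bar Z&=(T_1^2-1)(T_2-1)H&&\text{on }X_0\setminus D.
\end{align*}
By (F), neither function is constant and they are not proportional. The linear relation among $Z$, $Y$ and $1$ therefore specialises to $\bar Z=e+e'\bar Y$, with nonzero constants $e$ and $e'$.

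The fibre $D$ is a cycle of rational curves. Blow up all of its nodes, then all nodes of the new cycle, and so on, until the strict transform $H'$ of $H$ passes through no node. Call the resulting reduced cycle $D'$. The translations lift to the new surface, and $S=H'|_{D'}$ is a nonzero effective divisor on the smooth locus of $D'$.

Let $0\ne\mu\in Q$. Then $T_\mu$ multiplies a coordinate on each component of $D$ by $\xi^{\pm1}$, where the period $\xi$ of $\mu$ is not a root of unity. Since $T_\mu$ preserves the fibres, its multipliers at a node are $\xi$ and $\xi^{-1}$. By induction on the blow-ups, it preserves each component of $D'$ and multiplies a coordinate on it by a nonzero power of $\xi$. Thus $\La$ acts freely on the smooth points of $D'$.

As $T_\ga$ preserves each component of $D'$, the pull-back of $(T_2-T_1)(T_1-1)H$ contains none of them. So $\bar Y$ vanishes along every component of $D'$, and $\bar Z=e$ there. Restricting $\dv\bar Z$ to $D'$ gives
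\[
 (T_1^2-1)(T_2-1)S=0,
\]
which contradicts (F). \qed

\section{Concluding remarks}\label{sec:concl}
We have determined all surface types and pairs of independent translations for which the dKdV equation has a dP solution. In particular, the range $J\ge3$ of the types $A_J^{(1)}$ in \cite{N1} is optimal. The six pairs of directions in \cite{N1,N2} are, up to the data in Table \ref{tab}, the only multiplicative ones.

Three questions remain. First, we have classified the directions but not the functions $u$. The solutions of \S\ref{sec:suf} have $k=1$ in Lemma \ref{lem:tau}, and we do not know whether $k>1$ can occur. Second, our non-existence results do not cover special parameter values, linearly dependent directions, or shifts that are not translations. Third, it would be interesting to find the analogue of \eqref{crit} for the other lattice equations treated in \cite{N3}.

\appendix
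\section{Proof of Corollary \ref{cor}}\label{app}
Condition \eqref{crit} is equivalent to
\[
 |\al|^2+|\be|^2+2|(\al,\be)|\le2 .
\]
The lattices $\La$ are listed in \cite{OS}. For the seven excluded types, $\La$ is $E_8$, $E_7^*$ or $E_6^*$. The minimal norms are $2$, $\frac32$ and $\frac43$, so there is no solution. For each other lattice we list the norms below $2$ and test the independent pairs.

\begin{description}
\item[$D_5^*$] The norms are $1$ and $\frac54$. Only orthogonal vectors of norm $1$ qualify.

\item[$A_4^*$] The norms are $\frac45$ and $\frac65$. Independent vectors of norm $\frac45$ have product $\pm\frac15$ and qualify. Vectors of different norms are never orthogonal, so they fail.

\item[$A_2^*\oplus A_1^*$] The norms are $\frac12$, $\frac23$ and $\frac76$. The pairs of norms $(\frac23,\frac23)$ and $(\frac12,\frac23)$ have products $\pm\frac13$ and $0$, and qualify. The pairs $(\frac76,\frac12)$ and $(\frac76,\frac23)$ have products of absolute value $\frac12$ and at least $\frac13$, and fail.

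\item[$\frac17\left(\begin{smallmatrix}2&1\\1&4\end{smallmatrix}\right)$] Up to sign, the relevant vectors are $e_1$ (norm $\frac27$), $e_2$ and $e_2-e_1$ (norm $\frac47$), and $2e_1$, $e_1+e_2$ and $2e_1-e_2$ (norm $\frac87$). Any two of the first three qualify. For independent vectors, the pairs of norms $(\frac87,\frac27)$ and $(\frac87,\frac47)$ have products of absolute value $\frac37$ and at least $\frac27$, and fail.

\item[$D_4^*$] The only norm is $1$, and the orthogonal pairs qualify.

\item[$A_3^*$] The norms are $\frac34$ and $1$. Independent vectors of equal norm have products $\pm\frac14$ and $0$, and qualify. Mixed pairs have product $\pm\frac12$ and fail.

\item[$A_1^*\oplus A_1^*$] The norms are $\frac12$ and $1$. Independent vectors of equal norm are orthogonal and qualify. Mixed pairs have product $\pm\frac12$ and fail.

\item[$A_2^*$] The only norm is $\frac23$. Independent vectors have product $\pm\frac13$ and qualify.
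\end{description}
This gives Table \ref{tab}. \qed

\end{document}
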